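\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
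\newcommand{\Vo}{V^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ex}{ex}

\title{Exact cluster sets in the law of the iterated logarithm for geometric functionals in the sparse regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure cluster sets of statistics of isolated $k$-point configurations in sparse Poisson and binomial samples, with no regularity assumption on the kernel.
For power-law radii, the cluster set is the Minkowski sum of the classical ellipsoid and a deterministic set that records the roughness of the kernel under dilations.
This gives a necessary and sufficient condition for the laws of the iterated logarithm of Sakihara and Tsunoda, together with sharp continuity and moment assumptions.
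For bounded test functions we also treat arbitrary radii for which the expected number of configurations grows faster than $\log\log n$.
Applications include persistent Betti numbers and Morse critical points in all dimensions.
\end{abstract}

\section{Introduction}

Random geometric graphs and complexes are basic models for the structures that topological data analysis builds on a point cloud. When $n$ points in $[0,1]^d$ are connected at a scale $r_n$ with $nr_n^d\to0$, these structures break into small pieces. Many of their statistics are then governed by isolated groups of $k$ points, of which there are of order $\rho_n=n^kr_n^{d(k-1)}$. Each group is given a weight by a kernel $H$, evaluated on the group magnified by $1/r_n$. One studies the sum $T_n$ of the weights and their empirical measure $\kappa_n$.

Large deviation principles for $T_n$ and $\kappa_n$ are due to Hirsch and Owada \cite{HO}. Sakihara and Tsunoda \cite{ST} recently obtained moderate deviation principles and laws of the iterated logarithm (LILs). Their LILs \cite[Theorem 2.5 and Corollary 2.6]{ST} say that the centered statistics, divided by $\sqrt{\rho_n\log\log\rho_n}$, accumulate exactly on the unit level set of a quadratic rate function. Three substantial hypotheses are used. The radius is an exact power of $n$, the kernel has all exponential moments, and it satisfies a regularity condition (H6), which requires in particular
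\[
 \sigma_H(s)^2\coloneqq\|H(e^s\,\cdot)-H\|_{L^2}^2=O(s)\qquad(s\downarrow0).
\]

In this paper we find what happens without these hypotheses. For power-law radii the cluster set is the classical ellipsoid plus a deterministic set (Theorem \ref{thm:power}). For a real-valued kernel this reads
\[
 \limsup_{n\to\infty}\frac{T_n-\E T_n}{\sqrt{\rho_n\log\log n}}=\sqrt2\,\|H\|_{L^2}+a(H)\qquad\text{a.s.},
\]
where $a(H)\in[0,\infty]$ is defined by the expected maxima of an explicit Gaussian sequence. The classical LIL therefore holds if and only if $a(H)=0$. This is the case when
\[
 \sigma_H(s)^2=o\Big(\frac1{\log(1/s)\log\log(1/s)}\Big),
\]
and it can fail, even for an indicator kernel, when $o$ is replaced by $O$. Thus (H6) can be weakened greatly but cannot be omitted. Exponential moments are replaced by one sharp moment condition of polynomial order.

For bounded test functions we determine the cluster set for every kernel and every sparse sequence of radii with $\rho_n/\log\log n\to\infty$ (Theorem \ref{thm:general}). Under a H\"older condition weaker than (H6), it is the level set of the rate function at a height $\gamma\in[1,2]$ computed from the radii, and $\gamma=1$ whenever $r_n$ is nonincreasing (Theorem \ref{thm:holder}). In this generality the normalization involves $\log\log n$ rather than $\log\log\rho_n$.

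The difficulty is that the oscillation between consecutive terms of a geometric subsequence is no longer negligible. We show that it is asymptotically deterministic. Dilations are continuous on $L^2$, so the increments over a short range of $n$ have small variance, and a concentration inequality of Boucheron, Bousquet, Lugosi and Massart \cite{BBLM} then fixes the set that they fill. For power-law radii we identify this set by a Gaussian comparison, using the smooth-maximum form of Lindeberg's method \cite{Cha,CCK}. The Gaussian model is invariant under $n\mapsto2n$. An oscillation seen in one dyadic block therefore recurs in enough later blocks to combine with every point of the ellipsoid.

Several earlier results are related to ours. In the critical regime, where the kernel is not rescaled, LILs were proved by Baryshnikov, Eichelsbacher, Schreiber and Yukich \cite{BESY} and by Krebs \cite{Kre}. Rescaled kernels appear in the LILs for density estimators, local empirical processes and local $U$-statistics \cite{Hall,DM,Arc,GM}, and the threshold $\log\log n$ is familiar from that literature. The dependence of the LIL constant on the number of geometric blocks met by a subsequence is known for independent sums and Gaussian processes \cite{Qua,Web}; Lemma \ref{lem:thin} is a two-parameter version of this fact. The idea of a nonrandom oscillation goes back to It\^o and Nisio \cite{IN}, and the reduction of an LIL to expected maxima is standard in Banach spaces \cite{LT}. Approximation by independent spatial blocks is used in both \cite{HO} and \cite{ST}. Our proofs do not rely on the results of these two papers.

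Section \ref{sec:results} contains the model, the results and the applications. The general formula for the cluster set is proved in Section \ref{sec:general}, and the remaining theorems are derived from it in Section \ref{sec:lil}. Appendix \ref{app:tools} collects two concentration inequalities, and Appendix \ref{app:betti} treats Betti numbers and critical points.

\section{Model and main results}\label{sec:results}

\subsection{Model}

Fix $d,k\ge2$ and put $D=d(k-1)$. For radii $r_n>0$, let
\[
 v_n=n^{1/d}r_n,\qquad \rho_n=nv_n^D,\qquad \ell_n=\log\log n,\qquad b_n=\sqrt{\rho_n\ell_n}.
\]
Our standing assumption is
\begin{equation}\label{eq:R}
 v_n\to0,\qquad \rho_n/\ell_n\to\infty .
\end{equation}
We discard the integers below a suitable power of two, so that $v_n\le1\le\ell_n\le\rho_n$. The \emph{power radii} used for the LILs of \cite{ST} are $r_n=n^{-\alpha/d}$ with $1<\alpha<k/(k-1)$. For them $\rho_n=n^\beta$ with $\beta=k-\alpha(k-1)\in(0,1)$, and $\log\log\rho_n\sim\ell_n$.

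We use the coupling of \cite{Kre,ST}. Let $\Pi$ be a Poisson process of unit intensity on $\R^d$, and set $W_n=[0,n^{1/d}]^d$, $\Pi_n=\Pi\cap W_n$ and $\cP_n=n^{-1/d}\Pi_n$. List the points of $\cP_n$ in uniformly random order and continue the list with independent uniform points of $[0,1]^d$. The first $n$ entries form the binomial process $\cB_n$. The dependence between the orderings and additional points used for different $n$ is arbitrary. Throughout, $\cX_n$ stands for either $\cP_n$ or $\cB_n$.

A \emph{kernel} is a measurable, symmetric, translation invariant function $h$ on $(\R^d)^k$ that vanishes on configurations of diameter larger than some $L$. These are conditions (H1)--(H3) of \cite{ST}. We identify $h$ with $y\mapsto h(0,y)$ on $\R^D$. Let $\mu$ be Lebesgue measure on $\R^D$ divided by $k!$, let $\|\cdot\|$ be the norm of $L^2(\mu)$, and put
\[
 \sigma_h(s)=\|h(e^s\,\cdot)-h\|.
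\]

Fix a kernel $H=(h^{(1)},\dots,h^{(m)})$ with values in $E=[0,\infty)^m$, and $t_1,\dots,t_m\in(0,L]$. For a $k$-subset $Z$ of a finite set $\cX$, let
\[
 G(Z,\cX)=\big(h^{(l)}(Z)\,\one\{\dist(Z,\cX\setminus Z)\ge t_l\}\big)_{l\le m}.
\]
Writing $G_n(Z)=G(Z/r_n,\cX_n/r_n)$ and summing over $k$-subsets of $\cX_n$, define
\[
 \kappa_n=\sum_Z\one\{G_n(Z)\ne0\}\,\delta_{G_n(Z)},\qquad T_n=\sum_ZG_n(Z).
\]
Let $\tau=\mu(H\in\cdot\,,\,H\ne0)$. For a finite signed measure $\nu$ on $E$, put $\Lambda(\nu)=\frac12\int(d\nu/d\tau)^2\,d\tau$ if $\nu\ll\tau$, and $\Lambda(\nu)=\infty$ otherwise. An \emph{admissible metric} on finite signed measures is a metric of the form
\[
 \sum_{q\ge1}2^{-q}|\ip{f_q}{\nu-\nu'}|,\qquad\text{where } \|f_q\|_\infty=1\text{ and }\sum_q2^{-q}\Lip(f_q)<\infty .
\]
The metrics of \cite{ST} are admissible.

A bar denotes centering: $\ol X=X-\E X$. For a measurable $F\colon E\to\R^p$ with $F(0)=0$, we study
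\[
 V_n=b_n^{-1}\ip{F}{\ol{\kappa_n}}.
\]
The choice $F=\mathrm{id}$ gives $\ol{T_n}/b_n$. The associated kernel is $h=F\circ H$. Set
\[
 \Gamma=\int hh^\top d\mu,\qquad I(y)=\sup_{\theta\in\R^p}\big(\ip\theta y-\tfrac12\ip{\theta}{\Gamma\theta}\big),\qquad K(s)=\{y:I(y)\le s\},
\]
so that $K(s)$ is empty for $s<0$. We write $x_n\rightsquigarrow\mathcal K$ if $\mathcal K$ is compact, $\dist(x_n,\mathcal K)\to0$, and every point of $\mathcal K$ is an accumulation point of $(x_n)$.

Finally, let $\mathbb W$ be a white noise on $[0,\infty)\times\R^D$ with intensity $dx\,\mu(dy)$. The Gaussian model of a kernel $h\in L^2(\mu)$ is
\[
 Y_n=\rho_n^{-1/2}\int\one\{x\le n\}\,h(y/v_n)\,\mathbb W(dx,dy).
\]

\subsection{Main result: power radii}

Let $\cD_i=\{n\in\mathbb N:2^i\le n<2^{i+1}\}$ and define
\[
 a(h)=\limsup_{i\to\infty}\E\max_{n\in\cD_i}\frac{|Y_n|}{\sqrt{\ell_n}},\qquad
 \Delta_i(w)=\E\min_{n\in\cD_i}\Big|\frac{Y_n}{\sqrt{\ell_n}}-w\Big|,\qquad
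 \cR(h)=\Big\{w:\liminf_{i\to\infty}\Delta_i(w)=0\Big\}.
\]
For unbounded kernels we use the moment condition
\begin{equation}\label{eq:M}
 \int_{|u|>3}\Big(\frac{|u|^2}{\log\log|u|}\Big)^{1+1/\beta}\tau(du)<\infty .
\end{equation}

\begin{theorem}[Cluster set for power radii]\label{thm:power}
Let $r_n$ be power radii. Suppose that $F$ is bounded, or that $F=\mathrm{id}$ and \eqref{eq:M} holds. If $a(h)=\infty$, then $(V_n)$ is almost surely unbounded. If $a(h)<\infty$, then almost surely
\[
 V_n\rightsquigarrow K(1)+\cR(h),
\]
and $\cR(h)$ is compact, symmetric and star-shaped about $0$, with $\max_{w\in\cR(h)}|w|=a(h)$.
In particular, $V_n\rightsquigarrow K(1)$ almost surely if and only if $a(h)=0$. For $p=1$ and $a(h)<\infty$, the cluster set is the interval with endpoints $\pm(\sqrt2\|h\|+a(h))$.
\end{theorem}

The exact replacement for (H6) follows.

\begin{corollary}[Criterion for the classical LILs]\label{cor:iff}
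Let $r_n$ be power radii and assume \eqref{eq:M}. The following are equivalent.
\begin{enumerate}
\item[(a)] Almost surely $\ol{T_n}/b_n\rightsquigarrow K(1)$, and for every admissible metric, almost surely $\ol{\kappa_n}/b_n\rightsquigarrow\{\Lambda\le1\}$.
\item[(b)] $a(H)=a(\one\{H\ne0\})=0$.
\end{enumerate}
\end{corollary}

The quantity $a(h)$ can be estimated from $\sigma_h$. Let $s_q=2^{-2^q}$, and for a nondecreasing function $\omega\colon(0,1]\to[0,\infty)$ put
\[
 J(\omega)=\limsup_{Q\to\infty}\,Q^{-1/2}\sum_{q\le Q}2^{q/2}\omega(s_q).
\]

\begin{proposition}\label{prop:modulus}
Let $r_n$ be power radii and let $h\in L^2(\mu)$ be a real-valued kernel. If $\sigma_h\le\omega$ on $(0,1]$, then $a(h)\le CJ(\omega)$. If $\sigma_h\ge\omega$ on $(0,1]$, then $a(h)\ge cJ(\omega)$. In particular, $a(h)=0$ if
\begin{equation}\label{eq:modulus}
 \sigma_h(s)^2\log(1/s)\log\log(1/s)\to0\qquad(s\downarrow0).
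\end{equation}
\end{proposition}

Condition (H6) of \cite{ST} gives $\sigma_h(s)^2=O(s)$ for $h=h^{(l)}$ and $h=\one\{h^{(l)}\ne0\}$, and hence for $h=\one\{H\neq0\}$. So Corollary \ref{cor:iff} contains \cite[Theorem 2.5 and Corollary 2.6]{ST}. Both \eqref{eq:modulus} and \eqref{eq:M} are sharp in the following sense.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $r_n$ be power radii and $m=1$.
\begin{enumerate}
\item[(i)] There is an indicator kernel $H$ for which the expression in \eqref{eq:modulus} stays bounded and $0<a(H)<\infty$. The cluster sets of $\ol{T_n}/b_n$ and $\ol{\kappa_n}/b_n$ are then strictly larger than $K(1)$ and $\{\Lambda\le1\}$.
\item[(ii)] Let $\tau_0$ be any finite measure on $(0,\infty)$ that has a finite third moment and violates \eqref{eq:M}. There is a kernel $H$ with $\tau=\tau_0$ and $a(H)=0$ such that, for $\cX_n=\cP_n$, almost surely $\limsup_n\ol{T_n}/b_n=\infty$.
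\end{enumerate}
\end{proposition}

\subsection{Main result: arbitrary radii}

A \emph{cell} is a nonempty set of the form
\[
 B=\{n\in\cD_i:\lfloor\log_2(1/v_n)\rfloor=j\},
\]
and $i(B)=i$ is its level. Limits over cells are taken as $i(B)\to\infty$. The \emph{exponent} of a family $\cF$ of cells is
\[
 \ex(\cF)=\inf\Big\{s\in\R:\sum_{B\in\cF}i(B)^{-s}<\infty\Big\}.
\]
It is $-\infty$ for a finite family and nonnegative otherwise. The exponent of a finite union is the largest of the exponents. Let $\gamma$ be the exponent of the family of all cells. Since $1/n\le v_n^D\le1$, level $i$ contains at least one and at most $Ci$ cells. Hence $\gamma\in[1,2]$.

\begin{theorem}[Measure-level LIL for arbitrary radii]\label{thm:holder}
Assume \eqref{eq:R}. Suppose that, for some $\vartheta>0$, all the kernels $h^{(l)}$ and $\one\{h^{(l)}\ne0\}$ satisfy $\sigma(s)^2=O(s^\vartheta)$. Then, for every admissible metric, almost surely
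\[
 \ol{\kappa_n}/b_n\rightsquigarrow\{\Lambda\le\gamma\}.
\]
If $H$ is bounded, then also $\ol{T_n}/b_n\rightsquigarrow K(\gamma)$ almost surely. If $r_n$ is nonincreasing, then $\gamma=1$.
\end{theorem}

\begin{remark}
Every $\gamma\in[1,2]$ occurs: for $n\in\cD_i$, let $\log_2(1/v_n)$ run through $\lceil i^{\gamma-1}/(8D)\rceil$ integers in $[i/(4D),i/(2D)]$. The example $\rho_n=\log n$ shows that $\log\log n$ cannot be replaced by $\log\log\rho_n$.

The growth condition in \eqref{eq:R} is sharp. If $\rho_n\le C\ell_n$ and $H$ is an indicator, then $\ol{T_n}/b_n\ge-\E T_n/b_n\ge-\sqrt C\|H\|^2$. When $\|H\|$ is small and positive, the point $-\sqrt2\|H\|$ of $K(1)$ is therefore not an accumulation point. We do not describe the cluster set in this range.
\end{remark}

Both theorems come from the next one, which assumes no regularity of the kernel or of the radii. With expectations computed for $\cX_n=\cP_n$, let
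\[
 A=\limsup_B\E\max_{n\in B}|V_n|,\qquad \delta_B(w)=\E\min_{n\in B}|V_n-w|,\qquad
 \gamma(w)=\lim_{\eps\downarrow0}\ex\{B:\delta_B(w)\le\eps\}.
\]

\begin{theorem}[General cluster set]\label{thm:general}
Assume \eqref{eq:R} and let $F$ be bounded. If $A=\infty$, then $(V_n)$ is almost surely unbounded. If $A<\infty$, then almost surely
\[
 V_n\rightsquigarrow\bigcup_{w\in\R^p}\big(w+K(\gamma(w))\big).
\]
\end{theorem}

We shall see that $\E|V_n|\to0$. Hence $\gamma(0)=\gamma$, and this set always contains $K(\gamma)$. If $A=0$, then $\delta_B(w)\to|w|$, and the set equals $K(\gamma)$.

\subsection{Applications}

\begin{example}[Component counts]
Consider the number of components of a given isomorphism type, on $k$ vertices, in a geometric graph or a \v Cech complex. Its kernel is the indicator of a bounded set that meets every ray from the origin in an interval. Polar coordinates give $\sigma_H(s)^2=O(s)$. By Theorem \ref{thm:holder}, the LILs of \cite{ST} for these counts hold, with normalization $b_n$, for all nonincreasing radii satisfying \eqref{eq:R}.
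\end{example}

\begin{example}[Persistent Betti numbers and Morse critical points]\label{ex:betti}
Let $\Phi(\cX)$ be one of the following.
\begin{enumerate}
\item[(i)] The rank of the map in $q$-th homology from the \v Cech complex of $\cX$ with balls of radius $s/2$ to the one with balls of radius $t/2$. Here $0<s\le t$, $1\le q\le d-1$ and $k=q+2$.
\item[(ii)] The number of critical points of index $q$ and value at most $t/2$ of the distance function to $\cX$. This counts the affinely independent $(q+1)$-subsets whose circumcenter lies in the relative interior of their convex hull, and whose open circumball has radius at most $t/2$ and misses $\cX$. Here $1\le q\le d$ and $k=q+1$.
\end{enumerate}
\end{example}

\begin{corollary}\label{cor:betti}
Let $r_n$ be power radii, let $\Phi$ be as in Example \ref{ex:betti}, and let $h$ be its restriction to $k$-point sets. Almost surely,
\[
 \ol{\Phi(\cX_n/r_n)}\big/\sqrt{2\rho_n\log\log n}\rightsquigarrow\big[-\|h\|,\|h\|\big].
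\]
\end{corollary}

In \cite{ST}, case (ii) is proved for $d=q=2$ and Poisson input, and the LIL for persistent Betti numbers is left open.

\subsection{General notation}

Constants $c,C>0$ do not depend on $n$ and may vary between occurrences. We use $|\cdot|$ for Euclidean norm, volume and cardinality, and $\|X\|_q$ for the $L^q$ norm of a random variable. Sums over $Z$ run over $k$-subsets. Put $\tilde f(u)=f(u)\one\{u\ne0\}$. If $\|f\|_\infty\le1$, then
\begin{equation}\label{eq:lip}
 |\tilde f(u)-\tilde f(u')|\le\Lip(f)|u-u'|+|\one\{u\ne0\}-\one\{u'\ne0\}|.
\end{equation}
For $n\le n'$ and $s=|\log(v_n/v_{n'})|$, the white noise isometry gives
\begin{equation}\label{eq:incr}
 \E|Y_n-Y_{n'}|^2=2\big(1-\sqrt{n/n'}\big)\|h\|^2+\sqrt{n/n'}\,\|e^{Ds/2}h(e^s\,\cdot)-h\|^2 .
\end{equation}
For every $h\in L^2(\mu)$, the last norm tends to zero with $s$.

\section{Proof of the general cluster set theorem}\label{sec:general}

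It is convenient to work with a \emph{score}. This is a measurable, translation invariant function $g(Z,\cX)\in\R^p$ of a finite set $\cX$ and a $k$-subset $Z$, such that:
\begin{enumerate}
\item[(S1)] $|g(Z,\cX)|\le\hat h(Z)$ for a kernel $\hat h\in L^3(\mu)$;
\item[(S2)] $g(Z,\cX)$ depends only on $Z$ and the points of $\cX$ within distance $L$ of $Z$;
\item[(S3)] at most $C$ of the sets $Z$ with $g(Z,\cX)\ne0$ meet any given unit cube.
\end{enumerate}
The kernel of the score is $h(Z)=g(Z,Z)$. We consider two cases:
\begin{enumerate}
\item[(A)] $\hat h\le1$, the radii satisfy \eqref{eq:R}, and $M_n=1$;
\item[(B)] the radii are power radii, and $M_n=\rho_n^{2/5}$.
\end{enumerate}
From now on we put
\begin{equation}\label{eq:Sn}
 S_n(\cX)=\sum_{Z\subset\cX}g(Z/v_n,\cX/v_n)\one\{\hat h(Z/v_n)\le M_n\},\qquad S_n=S_n(\Pi_n),\qquad V_n=\ol{S_n}/b_n .
\end{equation}

The function $g=F\circ G$ clearly satisfies (S2). To check (S3), tile space by cubes of diameter less than $\min_lt_l$. A set $Z$ with $G(Z,\cX)\ne0$ contains all points of $\cX$ in each tile that it meets. It is thus determined by at most $k$ tiles, all close to the given unit cube. Consequently, a bounded $F$ falls under (A) after multiplication by a constant, and \eqref{eq:Sn} agrees with the earlier definition of $V_n$ for Poisson input. The choice $F=\mathrm{id}$, $\hat h=|H|\in L^3(\mu)$ falls under (B). There \eqref{eq:Sn} is a truncated statistic, and the truncation is removed in Lemma \ref{lem:trunc}.

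We first state three lemmas and deduce the theorem from them. Their proofs occupy the subsections that follow.

\begin{lemma}\label{lem:array}
There are centered random vectors $\xi_{z,n}$, indexed by integers $z\ge0$ and vanishing for $z>n^{1/(2d)}$, such that the sequences $(\xi_{z,n})_n$ are independent for different $z$. With $\Vo_n=\sum_z\xi_{z,n}$ and some numbers $u_n=o(1/\ell_n)$ and $\eps_n\to0$, they satisfy the following.
\begin{enumerate}
\item[(a)] $|\xi_{z,n}|\le u_n$ and $\E|\xi_{z,n}|^2\le Cn^{-1/(2d)}/\ell_n$.
\item[(b)] $\sup_{n\ge N}|V_n-\Vo_n|\to0$ almost surely and in $L^1$ as $N\to\infty$.
\item[(c)] If $n\le n'\le2n$ and $v_n/v_{n'}\in[1/2,2]$, then
$|\sqrt{\ell_n\ell_{n'}}\Cov(\Vo_n,\Vo_{n'})-\Cov(Y_n,Y_{n'})|\le\eps_n$.
\item[(d)] For $n\le n'$, the quantity $\sqrt{\ell_n\ell_{n'}}\,|\Cov(\Vo_n,\Vo_{n'})|$ is at most $C(n/n')^{1/(4d)}$. If $n'\le2n$, it is also at most $C\min(v_n/v_{n'},v_{n'}/v_n)^{D/2}+\eps_n$.
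\end{enumerate}
For power radii, $u_n+\eps_n\le Cn^{-c}$. The bounds, including the rate of $L^1$ convergence in \textup{(b)}, depend on $g$ only through $p$, $L$, $\hat h$ and the constant in \textup{(S3)}.
\end{lemma}

\begin{lemma}\label{lem:thin}
Let $\cF$ be a family of cells, and choose $n_B\in B$ for each $B\in\cF$. Almost surely $(\Vo_{n_B})_{B\in\cF}$ is bounded and its set of accumulation points is $K(\ex(\cF))$.
\end{lemma}

\begin{lemma}\label{lem:binomial}
Let $\Theta_n=|S_n(n^{1/d}\cB_n)-S_n(\Pi_n)|$. Then $\E\Theta_n=o(b_n)$, and $\Theta_n=o(b_n)$ almost surely. Moreover, both statements hold for the supremum of $\Theta_n$ over the scores $\tilde f\circ G$ with $\|f\|_\infty\le1$.
\end{lemma}

We shall use Lemma \ref{lem:conc} mostly in the following form. Let $\ell\to\infty$, and let $\cT$ be a set of integers with $|\ell_n-\ell|\le1$ for $n\in\cT$. Let $U_n$ be either $\Vo_n$ or $\Vo_n-\Vo_{n_*}$ for a fixed $n_*\in\cT$. Suppose that $\E|U_n|^2\le s^2/\ell$ on $\cT$ and $\E\max_\cT|U_n|=O(1)$. Since $u_n=o(1/\ell_n)$, every $1$-Lipschitz $\phi\colon\R^p\to\R$ satisfies
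\begin{equation}\label{eq:conc}
 \Big\|\max_{n\in\cT}\phi(U_n)-\E\max_{n\in\cT}\phi(U_n)\Big\|_q\le C(s+o(1))\sqrt{q/\ell}
 \qquad\text{for integers }2\le q\le5\ell,
\end{equation}
with $C$ depending only on $p$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We prove the theorem for every score, in both cases (A) and (B). By Lemma \ref{lem:binomial} it suffices to treat Poisson input. By Lemma \ref{lem:array}(b) we may replace $V_n$ by $\Vo_n$, also in the definitions of $A$ and $\gamma(w)$. Note that $\E|\Vo_n|^2\le C/\ell_n$.

\textit{Step} 1. Suppose that $A_B=\E\max_B|\Vo_n|\to\infty$ along a sequence of cells. Lemma \ref{lem:conc} with $q=2$ gives $\Var(\max_B|\Vo_n|)=o(A_B)$. The maxima thus tend to infinity in probability along this sequence, and $(\Vo_n)$ is almost surely unbounded. From now on assume $A<\infty$.

\textit{Step} 2. Fix $\eps>0$. In the coordinates $(\log_2n,\log_2v_n)$ each cell lies in a unit square. Cut this square into congruent small squares, and call the resulting nonempty sets of integers \emph{subcells}. By \eqref{eq:incr} and Lemma \ref{lem:array}(c), we can fix the mesh so that $\E|\Vo_n-\Vo_{n'}|^2\le\eps^2/\ell_n$ for all large $n,n'$ in a common subcell. Choose a point $n_P$ in each subcell $P$, and define $\delta_P$ in the same way as $\delta_B$.

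Apply \eqref{eq:conc} to $U_n=\Vo_n-\Vo_{n_P}$ on $P$, with $q=\lceil4\ell_{n_P}\rceil$. By Markov's inequality, $\max_P\phi(U_n)$ is within $C\eps$ of its mean, except with probability at most $e^{-q}\le Ci^{-4}$, where $i$ is the level of $P$. These probabilities are summable over all subcells. Also $\E|\Vo_{n_P}|\to0$. Taking $\phi=-|\cdot-w|$, we find that almost surely
\begin{equation}\label{eq:rigid}
 \limsup_P\Big|\min_{n\in P}|\Vo_n-\Vo_{n_P}-w|-\delta_P(w)\Big|\le C_0\eps\qquad\text{for all }w\in\R^p .
\end{equation}
This holds first for rational $w$, and then for all $w$ by Lipschitz continuity. The constant $C_0$ does not depend on $\eps$. Taking $\phi=|\cdot|$ shows that $\max_P|\Vo_n-\Vo_{n_P}|$ is almost surely bounded. A cell has boundedly many subcells, so \eqref{eq:conc} with $q=2$ also gives
\begin{equation}\label{eq:minsub}
 \delta_B(w)=\min_{P\subset B}\delta_P(w)+o(1).
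\end{equation}

Any deterministic family $\mathcal G$ of subcells is a finite union of families with at most one subcell per cell. By Lemma \ref{lem:thin}, almost surely
\begin{equation}\label{eq:subthin}
 (\Vo_{n_P})_{P\in\mathcal G}\text{ is bounded, with cluster set }K\big(\ex\{B:B\supset P\text{ for some }P\in\mathcal G\}\big).
\end{equation}
In particular, $(\Vo_n)$ is almost surely bounded.

\textit{Step} 3. Let $I(y)\le\gamma(w)$, and let $\mathcal G=\{P:\delta_P(w)\le2\eps\}$. By \eqref{eq:minsub}, the exponent in \eqref{eq:subthin} is at least $\gamma(w)$. So $\Vo_{n_P}$ accumulates at $y$ along $\mathcal G$, and \eqref{eq:rigid} gives
\[
 \liminf_n|\Vo_n-y-w|\le(C_0+2)\eps\qquad\text{a.s.}
\]
Thus $w+y$ is almost surely an accumulation point. Applying this to a countable dense subset of the asserted set proves one inclusion.

\textit{Step} 4. Put $C_1=C_0+2$. Work on the event of probability one where \eqref{eq:rigid} holds for every $\eps\in\{1,1/2,1/3,\dots\}$, and where \eqref{eq:subthin} holds for every such $\eps$, for the family of all subcells and for all families $\{P:\delta_P(w')\le C_1\eps\}$ with $w'$ rational.

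Suppose that $\Vo_n\to x$ along a subsequence. For given $\eps$, pass to a further subsequence on which $\Vo_{n_P}\to y_\eps\in K(2)$, where $P$ is the subcell containing $n$. Choose a rational $w_\eps$ within $\eps$ of $x-y_\eps$. By \eqref{eq:rigid}, these subcells eventually satisfy $\delta_P(w_\eps)\le C_1\eps$. Since $\delta_B\le\delta_P$ for $P\subset B$, \eqref{eq:subthin} yields
\[
 I(y_\eps)\le\ex\{B:\delta_B(w_\eps)\le C_1\eps\}.
\]
Let $y_\eps\to y$ along a sequence $\eps\to0$, and put $w=x-y$. Each $\delta_B$ is $1$-Lipschitz. Hence, for any $\eta>0$, the right-hand side is eventually at most $\ex\{B:\delta_B(w)\le\eta\}$. Lower semicontinuity of $I$ gives $I(y)\le\gamma(w)$, which is the other inclusion.
\end{proof}

\subsection{Proof of Lemma \ref{lem:array}}

Tile $\R^d$ by cubes $Q$ of side comparable to $v_n$, and assign each set $Z$ to the cube containing its lexicographically first point. A sum $U=\sum_Z\psi(Z)$ of terms of \eqref{eq:Sn}, or of differences of such terms, then takes the form $\sum_Q\zeta_Q$ of Lemma \ref{lem:bennett}. By (S3),
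\begin{equation}\label{eq:local}
 |\zeta_Q|\le CM_n,\qquad\sum_Q\E|\zeta_Q|^2\le C\,\E\sum_Z|\psi(Z)|^2 .
\end{equation}
If only sets meeting a region $O$ contribute, (S1) and the Mecke formula \cite[Chapter 4]{LP} bound the last expression by $C|O|v_n^D$.

\textit{Step} 1. We construct the array from the shells
\[
 O_z=\{x\in[0,\infty)^d:z^2\le|x|_\infty<(z+1)^2\}.
\]
Only those with $z\le n^{1/(2d)}$ meet $W_n$, and each of these has volume at most $Cn^{1-1/(2d)}$. The part of $W_n$ within distance $2L$ of an interface between shells also has volume at most $Cn^{1-1/(2d)}$. Only sets meeting this part contribute to
\[
 R_n=S_n-\sum_zS_n(\Pi_n\cap O_z).
\]
Hence, if $U$ is $R_n$ or one of the $S_n(\Pi_n\cap O_z)$, Lemma \ref{lem:bennett} applies to its coordinates with $\sigma^2=C\rho_nn^{-1/(2d)}$. Put
\[
 x_n=M_n(\rho_n/\ell_n)^{1/20}+\sqrt{\rho_n}\,n^{-1/(8d)},\qquad x_n'=x_n/M_n,\qquad u_n=2x_n/b_n .
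\]
In both cases $x_n'\to\infty$ and $u_n\ell_n\to0$, and for power radii $u_n\le Cn^{-c}$. Since $\sigma^2\le Cx_n^2n^{-1/(4d)}$,
\begin{equation}\label{eq:superpoly}
 \PP(|\ol U|>x_n)\le C\exp\big(-cx_n'\log(1+cn^{1/(4d)}/x_n')\big).
\end{equation}
For $a>0$ the function $x\mapsto x\log(1+a/x)$ is increasing. We may therefore replace $x_n'$ by an arbitrarily large constant, and so \eqref{eq:superpoly} decays faster than any power of $n$. Also $|U|\le n^C$ deterministically.

Let $\eta_{z,n}=\ol{S_n(\Pi_n\cap O_z)}/b_n$, and let $\xi_{z,n}$ be the centered version of $\eta_{z,n}\one\{|\eta_{z,n}|\le u_n/2\}$. The independence statement and (a) are immediate. Moreover,
\[
 V_n-\Vo_n=\ol{R_n}/b_n+\sum_z\ol{\eta_{z,n}\one\{|\eta_{z,n}|>u_n/2\}} .
\]
By \eqref{eq:superpoly}, $\E(|V_n-\Vo_n|-u_n)_+\le Cn^{-2}$, which gives (b). We also get $\E|V_n-\Vo_n|^2\le Cn^{-1/(2d)}/\ell_n$. It is thus enough to prove (c) and the second part of (d) for $V_n$.

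\textit{Step} 2. For (c), write $S_n=\sum_Q\zeta_Q$ and $S_{n'}=\sum_Q\zeta'_Q$ with the same tiling. Only pairs of cubes within distance $Cv_n$, written $Q\sim Q'$, contribute to the covariance. So
\[
 \Cov(S_n,S_{n'})=\sum_{Q\sim Q'}\E\,\zeta_Q(\zeta_{Q'}')^{\top}-\sum_{Q\sim Q'}\E\zeta_Q\,(\E\zeta_{Q'}')^{\top}.
\]
The second sum is $O(nv_n^{-d}v_n^{2dk})=O(\rho_nv_n^d)$. Expand the first over pairs $(Z,Z')$.

The product of the two scores is at most $\hat h(Z/v_n)^2+\hat h(Z'/v_{n'})^2$ in norm. Given one of the sets, the expected number of different sets within distance $Cv_n$ is $O(v_n^d)$, because each needs a further Poisson point. By the Mecke formula, the pairs $Z\ne Z'$ contribute $O(\rho_nv_n^d)$.

For $Z=Z'$, the two scores equal $h(Z/v_n)$ and $h(Z/v_{n'})$ unless a further point lies within distance $Cv_n$. This again causes an error $O(\rho_nv_n^d)$. Ignoring the boundary of $W_n$ costs $O(\rho_nn^{-1/d})$. In case (B), ignoring the truncation costs $O(\rho_n/M_n)$, by H\"older's inequality and $\hat h\in L^3(\mu)$. What remains is
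\[
 n\int h(y/v_n)h(y/v_{n'})^\top\mu(dy)=\sqrt{\rho_n\rho_{n'}}\Cov(Y_n,Y_{n'}).
\]
This proves (c), with a polynomial rate for power radii.

\textit{Step} 3. The first bound in (d) follows from (a) and the Cauchy--Schwarz inequality, since only $z\le n^{1/(2d)}$ contribute. In case (B) it implies the second bound, because $v_n/v_{n'}\le2$ when $n'\le2n$. In case (A), tile by cubes of side $\max(v_n,v_{n'})$. The cube sums of the statistic with the larger scale are bounded by $C$. Those of the other statistic have total expected norm at most $Cn\min(v_n,v_{n'})^D$. Each cube sum is dependent on only boundedly many others, so $|\Cov(S_n,S_{n'})|\le Cn\min(v_n,v_{n'})^D$. Dividing by $\sqrt{\rho_n\rho_{n'}}$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:thin}}

Let $e_0=\ex(\cF)$. We may assume that $\cF$ is infinite. Suppose that $\ell_n$ and $\ell_{n'}$ are within $1$ of $\ell\to\infty$. Since $\ell\xi_{z,n}=o(1)$ uniformly, a Taylor expansion gives, for fixed $\theta,\theta'\in\R^p$,
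\begin{equation}\label{eq:laplace}
 \log\E\exp\big(\ell\ip{\theta}{\Vo_n}+\ell\ip{\theta'}{\Vo_{n'}}\big)=\frac{\ell^2}2\Var\big(\ip{\theta}{\Vo_n}+\ip{\theta'}{\Vo_{n'}}\big)+o(\ell).
\end{equation}
By Lemma \ref{lem:array}(c), $\ell_n\Cov(\Vo_n,\Vo_n)\to\Gamma$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} shows that $\Vo_n$ satisfies the large deviation principle with speed $\ell_n$ and good rate function $I$. For each $\eps>0$ there is thus $s>e_0$ such that
\[
 \PP\big(\dist(\Vo_n,K(e_0))\ge\eps\big)\le(\log n)^{-s}
\]
for large $n$. This is summable along $(n_B)$, so $\dist(\Vo_{n_B},K(e_0))\to0$ almost surely. If $K(e_0)=\{0\}$, we are done.

Otherwise it suffices, by density, to show that a fixed $y$ with $0<s\coloneqq I(y)<e_0$ is almost surely an accumulation point. Write $y=\Gamma\theta$, so that $\ip\theta y=\ip\theta{\Gamma\theta}=2s$. Fix $\eps\in(0,1)$; the constants below do not depend on it.

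Split $\cF$ according to the residues of the two indices $(i,j)$ modulo a large integer, and keep a class of exponent $e_0$. Since $e_0>s$, there are infinitely many integers $\ell$ for which this class supplies a set $\cT$ of $\lceil e^{s\ell}\rceil$ points $n_B$ with $\ell_{n_B}\in[\ell,\ell+1)$. By Lemma \ref{lem:array}(d), the modulus can be chosen so that $|\Cov(\Vo_n,\Vo_{n'})|\le\eps/\ell$ for distinct $n,n'\in\cT$ and large $\ell$.

Let $\mathcal E_n=\{|\Vo_n-y|<\eps\}$. The large deviation lower bound gives $\PP(\mathcal E_n)\ge e^{-(s+\eps)\ell}$. For $n\ne n'$, Markov's inequality and \eqref{eq:laplace} with $\theta'=\theta$ give
\[
 \PP(\mathcal E_n\cap\mathcal E_{n'})\le e^{-(4s-C\eps)\ell}\,e^{(2s+C\eps)\ell}.
\]
The second moment inequality now yields $\PP(\bigcup_{n\in\cT}\mathcal E_n)\ge e^{-C\eps\ell}$.

We turn this into a bound on the mean of $X=\min_\cT|\Vo_n-y|$. Since $\log|\cT|=O(\ell)$, \eqref{eq:laplace} shows that $\E\max_\cT|\Vo_n|=O(1)$. Thus \eqref{eq:conc} applies with $q=\lceil\eps\ell\rceil$, and
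\[
 e^{-C}(\E X-\eps)_+\le\PP(X<\eps)^{1/q}(\E X-\eps)_+\le\|X-\E X\|_q\le C\sqrt\eps .
\]
So $\E X\le C\sqrt\eps$ for infinitely many $\ell$. By Fatou's lemma, $\E\liminf_{B\in\cF}|\Vo_{n_B}-y|\le C\sqrt\eps$. Let $\eps\to0$. \qed

\subsection{The binomial case}

\begin{proof}[Proof of Lemma \ref{lem:binomial}]
Let $X_1,X_2,\dots$ be the list used at time $n$, rescaled to $W_n$. Its entries are independent and uniform, and they are independent of $N_n=|\Pi_n|$. For an integer $s\ge0$, consider the pairs $(Z,x)$ such that
\begin{itemize}
\item $Z$ is a $k$-subset of $\{X_1,\dots,X_{n+s}\}$ with $0<\hat h(Z/v_n)\le M_n$;
\item $x$ is a point with index in $(n-s,n+s]$ within distance $Lv_n$ of $Z$, possibly in $Z$.
\end{itemize}
For a cube $Q$ of the tiling of side $v_n$, let $w_Q$ be the maximum and $\Sigma_Q$ the sum of $\hat h(Z/v_n)$ over the pairs with $Z$ assigned to $Q$. By (S1)--(S3),
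\[
 \Theta_n\le C\sum_Qw_Q\qquad\text{on }\{|N_n-n|\le s\}.
\]
The same bound serves all the scores $\tilde f\circ G$ with $\|f\|_\infty\le1$. Counting tuples of indices gives $\sum_Q\E\Sigma_Q\le Cs(1+s/n)^kv_n^D$. Conditioning on $N_n$ and taking $s=|N_n-n|$, we get $\E\Theta_n\le C\sqrt n\,v_n^D=o(b_n)$.

Next take $s=\lceil2\sqrt{n\ell_n}\rceil$. By the Hartman--Wintner theorem, almost surely $|N_n-n|\le s$ for large $n$. Now $\sum_Q\E\Sigma_Q\le Cb_nv_n^{D/2}$. Split the cubes into boundedly many classes, within each of which the mutual distances exceed $4Lv_n$. Pairs assigned to different cubes of one class cannot share a point. Expanding over indices therefore gives $\E\prod\Sigma_Q\le\prod\E\Sigma_Q$ for any set of cubes in one class. By convexity, $e^{\lambda w_Q}\le1+M_n^{-1}(e^{\lambda M_n}-1)\Sigma_Q$. For the sum over one class and $\lambda>0$, we obtain
\[
 \log\E e^{\lambda\sum w_Q}\le Cb_nv_n^{D/2}M_n^{-1}(e^{\lambda M_n}-1),
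\]
and hence
\[
 \PP\Big(\sum w_Q>\eps b_n\Big)\le\big(Cv_n^{D/2}/\eps\big)^{\eps b_n/M_n}.
\]
In both cases (A) and (B), $b_n/M_n\ge\rho_n^{1/10}\to\infty$. If $\rho_n\le\sqrt n$, then $v_n^{D/2}\le n^{-1/4}$. If $\rho_n>\sqrt n$, the exponent is at least $\eps n^{1/20}$ and the base tends to zero. The bound is therefore summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of the laws of the iterated logarithm}\label{sec:lil}

\subsection{Power radii}

Two further lemmas are needed. We prove them after the theorem.

\begin{lemma}\label{lem:gauss}
For power radii, uniformly over nonempty $\cT\subset\cD_i$ and $1$-Lipschitz $\phi$,
\[
 \E\max_{n\in\cT}\phi(V_n)-\E\max_{n\in\cT}\phi(Y_n/\sqrt{\ell_n})\to0\qquad(i\to\infty).
\]
The convergence is also uniform over the scores $\tilde f\circ G$ with $\|f\|_\infty\le1$.
\end{lemma}

\begin{lemma}\label{lem:trunc}
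In case \textup{(B)}, let $g=G$ and $\hat h=|H|\in L^3(\mu)$, and put $T_n'=T_n-S_n(n^{1/d}\cX_n)$. Then $\E|T_n'|=o(b_n)$. If \eqref{eq:M} holds, then also $T_n'=o(b_n)$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Condition \eqref{eq:M} implies $H\in L^3(\mu)$. By Lemma \ref{lem:trunc}, it suffices to prove the theorem for the statistic \eqref{eq:Sn} of an arbitrary score and its binomial version. We apply Theorem \ref{thm:general} in the form proved in Section \ref{sec:general}.

\textit{Step} 1. By the Gaussian Poincar\'e inequality, for $\cT$ and $\phi$ as in Lemma \ref{lem:gauss},
\begin{equation}\label{eq:poincare}
 \Var\max_{n\in\cT}\phi(Y_n/\sqrt{\ell_n})\le\|h\|^2/\ell_{2^i}\to0 .
\end{equation}
Each $\cD_i$ consists of at most two cells. Lemma \ref{lem:gauss} and \eqref{eq:poincare} show that $A<\infty$ if and only if $a(h)<\infty$, and that
\[
 \min_{B\subset\cD_i}\delta_B(w)=\Delta_i(w)+o(1).
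\]
Assume from now on that $a(h)<\infty$. If $w\notin\cR(h)$, we conclude that $\gamma(w)=-\infty$.

\textit{Step} 2. For power radii, $\Cov(Y_n,Y_{n'})$ depends only on $n/n'$. Hence $(Y_{2n})$ has the same law as $(Y_n)$. For $i\le i'\le2i$ we have $2^{i'-i}\cD_i\subset\cD_{i'}$, and $\ell_n/\log i\to1$ uniformly on all these blocks. Since $a(h)<\infty$, it follows that
\[
 \max_{i\le i'\le2i}\Delta_{i'}(w)\le\Delta_i(w)+o(1).
\]
Let $w\in\cR(h)$ and $\eps>0$. For infinitely many $i$, the family $\{B:\delta_B(w)\le\eps\}$ then has a member at every level in $[i,2i]$. So $\sum i(B)^{-1}$ diverges on this family, and $\gamma(w)=1$. Theorem \ref{thm:general} gives $V_n\rightsquigarrow K(1)+\cR(h)$.

\textit{Step} 3. The set $\cR(h)$ is closed because the $\Delta_i$ are $1$-Lipschitz. By the triangle inequality it lies in the ball of radius $a(h)$. For $|t|\le1$, realize $Y$ as $tY'+\sqrt{1-t^2}\,Y''$ with independent copies $Y'$ and $Y''$. Using the index that is optimal for $Y'$ gives $\Delta_i(tw)\le|t|\Delta_i(w)+o(1)$. Thus $\cR(h)$ contains $0$, and is symmetric and star-shaped.

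By \eqref{eq:poincare}, along some subsequence a longest vector among the $Y_n/\sqrt{\ell_n}$, $n\in\cD_i$, converges in law to a distribution on the sphere of radius $a(h)$. Take $w$ in its support. For every $\eps>0$, the probability that $\min_{\cD_i}|Y_n/\sqrt{\ell_n}-w|<\eps$ has a positive lower limit along this subsequence. By \eqref{eq:poincare} again, $\Delta_i(w)\to0$ along it. Hence $w\in\cR(h)$. The last two assertions of the theorem follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We may replace $V_n$ by $\Vo_n$. Let $N=2^i$ and $\lambda=(\log N)^2$. Mollifying $\phi$ gives a $1$-Lipschitz function $\phi_\lambda$ with $|\phi_\lambda-\phi|\le1/\lambda$ whose derivatives of order $r=1,2,3$ are $O(\lambda^{r-1})$. For $x=(x_n)_{n\in\cT}$, put
\[
 \Psi(x)=\frac1\lambda\log\sum_{n\in\cT}e^{\lambda\phi_\lambda(x_n)},\qquad \pi_n(x)=e^{\lambda\phi_\lambda(x_n)-\lambda\Psi(x)} .
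\]
Then $|\Psi(x)-\max_n\phi(x_n)|\le C/\log N$. Differentiation shows that the absolute values of the second partial derivatives of $\Psi$ sum to at most $C\lambda$, and that
\[
 |D^3\Psi(x)[\xi,\xi,\xi]|\le C\lambda^2\sum_n\pi_n(x)|\xi_n|^3,\qquad \pi_n(x+\xi)\le e^{2\lambda\max_{n'}|\xi_{n'}|}\pi_n(x).
\]

Replace the vectors $(\xi_{z,n})_{n\in\cT}$, one $z$ at a time, by independent centered Gaussian vectors $(\xi'_{z,n})_{n\in\cT}$ with the same covariance. In each replacement expand $\Psi$ about the sum of the other vectors, which is independent of both. The terms of order at most two cancel in expectation. Since $|\xi_{z,n}|\le CN^{-c}$, the total change in $\E\Psi$ is at most
\[
 C\lambda^2\sum_z\Big(\max_n\E|\xi_{z,n}|^3+\E\max_n|\xi'_{z,n}|^3\Big)\le C\lambda^2\big(N^{-c}+N^{-1/(4d)}(\log N)^{3/2}\big),
\]
by Lemma \ref{lem:array}(a). By Lemma \ref{lem:array}(c), the covariances of the resulting Gaussian vector differ from those of $(Y_n/\sqrt{\ell_n})$ by at most $CN^{-c}$. Gaussian interpolation and the bound on the second derivatives show that this changes $\E\Psi$ by at most $C\lambda N^{-c}$. All these errors tend to zero.
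\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
In both models, the expected number of sets $Z\subset\cX_n$ with $|H(Z/r_n)|>x$ is at most $\rho_n\tau(|u|>x)$. The expected number of $j$-tuples of pairwise disjoint such sets is at most the $j$-th power of this quantity. In particular, $\E|T_n'|\le C\rho_nM_n^{-2}=C\rho_n^{1/5}=o(b_n)$.

We have $\rho_n\tau(|u|>M_n)\le Cn^{-\beta/5}$. Take $j>5/\beta$. Almost surely, for large $n$, there are no $j$ disjoint sets contributing to $T_n'$. Every contributing set meets a member of a maximal disjoint family of such sets. By (S3), $T_n'$ then has at most $Cj$ nonzero terms.

For fixed $R>0$ and large $x$, the sum of $\rho_n$ over $\{n:Rb_n<x\}$ is of order $(x^2/\log\log x)^{1+1/\beta}$. So, for every $R>0$,
\begin{equation}\label{eq:series}
 \eqref{eq:M}\iff\sum_n\rho_n\,\tau(|u|>Rb_n)<\infty .
\end{equation}
Under \eqref{eq:M}, the largest term of $T_n'$ is therefore $o(b_n)$ almost surely.
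\end{proof}

\subsection{The measure level}

Write $V_n(f)$ for the statistic of the score $\tilde f\circ G$, and $A_B(f)=\E\max_{n\in B}|V_n(f)|$.

\begin{lemma}\label{lem:measure}
Suppose that every Lipschitz $f$ with $\|f\|_\infty\le1$ satisfies $\lim_BA_B(f)=0$ and $\sup_BA_B(f)\le C(1+\Lip f)$, with $C$ independent of $f$. Then, for every admissible metric, almost surely $\ol{\kappa_n}/b_n\rightsquigarrow\{\Lambda\le\gamma\}$.
\end{lemma}

\begin{proof}
By the uniform statement in Lemma \ref{lem:binomial}, it suffices to treat Poisson input. For a cell $B$, let $q=\lceil4\min_B\ell_n\rceil$. Lemmas \ref{lem:array} and \ref{lem:conc} give $\|\max_B|\Vo_n(f)|\|_q\le C_2(1+\Lip f)$. For $t\ge e$, this maximum exceeds $tC_2(1+\Lip f)$ with probability at most $t^{-q}\le Ct^{-2}i(B)^{-4}$. Sum over cells, integrate in $t$, and use Lemma \ref{lem:array}(b). This gives $\E\sup_n|V_n(f)|\le C(1+\Lip f)$. Hence
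\begin{equation}\label{eq:tails}
 \sum_q2^{-q}\sup_n|V_n(f_q)|<\infty\qquad\text{a.s.}
\end{equation}

The set $\{\Lambda\le\gamma\}$ is bounded in total variation. It is compact for the metric, because balls of $L^2(\tau)$ are weakly compact. Its image under $\nu\mapsto(\ip{f_q}\nu)_{q\le p}$ is the ellipsoid $K(\gamma)$ of $F=(\tilde f_1,\dots,\tilde f_p)$. For this $F$ we have $A=0$, so $(V_n(f_q))_{q\le p}\rightsquigarrow K(\gamma)$ by Theorem \ref{thm:general}. By \eqref{eq:tails}, the coordinates $q>p$ contribute uniformly little to the metric when $p$ is large. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Assume (a), and choose an admissible metric with $f_1=1$. Theorem \ref{thm:power}, applied to $F=\mathrm{id}$ and to $F(u)=\one\{u\ne0\}$, gives (b).

Conversely, let $\|f\|_\infty\le1$. Apply \eqref{eq:lip} with $u=\one\{x\le n\}H(y/v_n)$ and $u'=\one\{x\le n'\}H(y/v_{n'})$. Consider the sum of independent copies of the processes $(\sqrt{\rho_n}Y_n)$ of the kernels $h^{(1)},\dots,h^{(m)}$ and $\one\{H\ne0\}$. Its $L^2$ increments, multiplied by $C(1+\Lip f)$, dominate those of the corresponding process of $\tilde f\circ H$. On $\cD_i$, $\rho_n$ varies by a factor of at most two. The Sudakov--Fernique inequality therefore gives
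\[
 \E\max_{\cD_i}|Y_n^{\tilde f\circ H}|\le C(1+\Lip f)\Big(1+\E\max_{\cD_i}|Y_n^{H}|+\E\max_{\cD_i}|Y_n^{\one\{H\ne0\}}|\Big),
\]
where the superscript indicates the kernel. Under (b), this bound and Lemma \ref{lem:gauss} verify the hypotheses of Lemma \ref{lem:measure}, and $\gamma=1$. The statement on $T_n$ is part of Theorem \ref{thm:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume $\vartheta\le1$. Let $\|f\|_\infty\le1$ and $g=\tilde f\circ G$. Fix a cell $B$, and let $v,\rho,\ell$ be the values of $v_n,\rho_n,\ell_n$ at one of its points.

\textit{Step} 1. Let $n,n'\in B$ be such that their coordinates $\log_2n$ and $\log_2v_n$ each differ by at most $s$. Compare the contributions to $S_n$ and $S_{n'}$ of a set $Z$ of diameter at most $Cv$. Call $Z$ exceptional in either of two cases: one of its points, or another point of $\Pi$ within distance $Cv$ of it, lies in $W_n\triangle W_{n'}$; or another point of $\Pi$ has distance between $t_lv_n$ and $t_lv_{n'}$ from a point of $Z$, for some $l$. By the Mecke formula, the expected number of exceptional sets in $W_n\cup W_{n'}$ is at most $C\rho s$.

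For any other set, all the isolation indicators agree at times $n$ and $n'$, and we can use \eqref{eq:lip} and the H\"older assumption. By \eqref{eq:local} and Lemma \ref{lem:bennett},
\begin{equation}\label{eq:link}
 \log\E e^{\lambda(\ol{S_n}-\ol{S_{n'}})}\le\Xi s^\vartheta\varphi(C_3|\lambda|),\qquad \Xi=C(1+\Lip f)^2\rho,
\end{equation}
where $\varphi(x)=e^x-1-x$.

\textit{Step} 2. Cut the unit square containing $B$ into squares of side $s_q=2^{-2^q}$, and let $\cT_q$ contain one point of $B$ from each nonempty square. The values of $\log_2n$ on $B$ are separated by at least $c2^{-i(B)}$. So $\cT_Q=B$ for some $Q\le C\ell$. Link each point of $\cT_{q+1}$ to the point of $\cT_q$ in the same square of side $s_q$. There are at most $2^{2^{q+2}}$ such links. By \eqref{eq:link}, the expected maximum of $|\ol{S_n}-\ol{S_{n'}}|$ over them is at most
\[
 \lambda^{-1}\big(C2^q+\Xi s_q^\vartheta\varphi(C_3\lambda)\big)\qquad\text{for every }\lambda>0 .
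\]
If $\Xi s_q^{\vartheta/2}>1$, take $\lambda=(\Xi s_q^{\vartheta/2})^{-1/2}$. The bound is then $C2^qs_q^{\vartheta/4}\sqrt\Xi$, which is summable in $q$. Otherwise define $\lambda$ by $e^{C_3\lambda}=s_q^{-\vartheta/2}$. Then $\lambda=c2^q$ and the bound is $C$. Summing over $q<Q$, and using $\E|\ol{S_n}|\le C\sqrt\rho$ on $\cT_0$, we get $\E\max_B|\ol{S_n}|\le C\sqrt\Xi+C\ell$. Thus
\[
 A_B(f)\le C(1+\Lip f)\,\ell^{-1/2}+C\sqrt{\ell/\rho}.
\]
By \eqref{eq:R}, Lemma \ref{lem:measure} applies. If $H$ is bounded, the coordinate functions agree with bounded Lipschitz functions on the range of $G$. So $A=0$ for $T_n$ as well.

\textit{Step} 3. If $r_n$ is nonincreasing, level $i$ has at most $3+\log_2(r_{2^i}/r_{2^{i+1}})$ cells. These bounds telescope, and $\rho_n\ge1$ gives $r_n^D\ge n^{-k}$. So there are $O(i)$ cells of level at most $i$, and $\gamma=1$.
\end{proof}

\subsection{Moduli of continuity and sharpness}

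\begin{proof}[Proof of Proposition \ref{prop:modulus}]
Let $N=2^i$, and equip $\cD_i$ with the distance $s(n,n')=|\log(v_n/v_{n'})|$, which is comparable to $|n-n'|/N$. By \eqref{eq:incr}, with $s=s(n,n')$,
\[
 c\,\sigma_h(s)\le\|Y_n-Y_{n'}\|_2\le C(\sigma_h(s)+\sqrt s).
\]
Put $Q=\lfloor\log_2\log_2N\rfloor$, which is comparable to $\ell_N$. If $\sigma_h\le\omega$, chain along $s_q$-nets of size at most $C/s_q$. These nets exhaust $\cD_i$ after $Q+C$ steps, so
\[
 \E\max_{\cD_i}|Y_n|\le C+C\sum_{q\le Q+C}2^{q/2}\omega(s_q).
\]
This is the upper bound. Under \eqref{eq:modulus} we can take $\omega(s_q)=o(2^{-q/2}q^{-1/2})$, and then $J(\omega)=0$.

For the lower bound we use the majorizing measure theorem \cite[Theorem 2.1.1]{Tal}. It provides sets $\cT_q\subset\cD_i$ with $|\cT_q|\le1/s_q$ such that, for every $n\in\cD_i$,
\[
 \sum_q2^{q/2}\min_{n'\in\cT_q}\|Y_n-Y_{n'}\|_2\le C\,\E\max_{\cD_i}|Y_n| .
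\]
For $q<Q$ we have $Ns_{q+1}\ge1$. So at most $CNs_{q+1}/s_q=CNs_q$ points of $\cD_i$ lie within distance $s_{q+1}$ of $\cT_q$. For a large constant $q_0$, these numbers sum to less than $N$ over $q_0\le q<Q$. Some $n$ thus avoids all these neighborhoods. If $\sigma_h\ge\omega$, the left-hand side at this $n$ is at least $c\sum_{q_0\le q<Q}2^{q/2}\omega(s_{q+1})$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By scaling, there is $c_0>0$ such that $x(y)=c_0\diam(0,y)^D$ maps $\mu$ to Lebesgue measure on $(0,\infty)$.

(i) Let $n_q=\lfloor2^{-q}/(qs_q)\rfloor$. For large $q$ there is a binary word $(e_1,\dots,e_{2n_q})$ such that, for every $1\le t\le n_q$, at least $n_q/4$ of the indices $j\le n_q$ satisfy $e_j\ne e_{j+t}$. Indeed, for a uniformly random word and fixed $t$, these events are independent and have probability $1/2$. By Hoeffding's inequality, the word fails with probability at most $n_qe^{-n_q/8}<1$.

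For large $q$, choose disjoint intervals $I_q\subset[-1,0]$ of length $2n_qs_q$. Cut $I_q$ into pieces of length $s_q$, and let $O_q$ be the union of the pieces with $e_j=1$. Put $O=\bigcup_qO_q$ and $H(Z)=\one\{\log\diam Z\in O\}$. For $s\le1$, $\sigma_H(s)^2$ is comparable to $|O\triangle(O-s)|$.

Let $s_q\le s<s_{q-1}$ with $q$ large, so that $s/s_q<n_q$. The measure of the part of $O\triangle(O-s)$ in the left half of $I_q$ is linear in $s$ between consecutive multiples of $s_q$. It is therefore at least $n_qs_q/4$. In the other direction, the sets $O_{q'}$ with $q'\ge q-1$ have total measure $O(2^{-q}/q)$. The remaining sets consist of $O(1/s_{q-2})$ intervals, and so contribute $O(s/s_{q-2})=O(s_{q-2})$. Hence
\[
 \sigma_H(s)^2\asymp\frac{2^{-q}}q\asymp\frac1{\log(1/s)\log\log(1/s)} .
\]
Since $\sigma_H$ is continuous and positive on $(0,1]$, it is comparable there to a nondecreasing $\omega$ with $0<J(\omega)<\infty$. Proposition \ref{prop:modulus} gives $0<a(H)<\infty$. The claim on cluster sets follows from Theorem \ref{thm:power} and the identity $\kappa_n=T_n\delta_1$.

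(ii) Let $x_0$ be the total mass of $\tau_0$. Let $\psi$ be a nondecreasing function on $(0,x_0)$ that maps Lebesgue measure to $\tau_0$, extended by zero, and put $H(y)=\psi(x(y))$. Then $\tau=\tau_0$. Truncating $\psi$ at a level $M\ge1$ gives $\sigma_H(s)^2\le C(M^2s+1/M)$. So $\sigma_H(s)^2=O(s^{1/3})$, and $a(H)=0$.

Fix $R>0$ and let $p_n=\tau((Rb_n,\infty))$. The sets
\[
 \mathcal O_n=\{y:v_{n+1}^Dx_0\le x(y)<v_n^Dx_0,\ H(y/v_n)>Rb_n\}
\]
are disjoint, and $n\mu(\mathcal O_n)\ge c\rho_n\min(p_n,1/n)$. We claim that $\sum_nn\mu(\mathcal O_n)=\infty$. If $p_n\le1/n$ for large $n$, this follows from \eqref{eq:series}. Otherwise we use that $p_n$ is nonincreasing: whenever $p_n>1/n$, the indices in $[n/2,n]$ contribute at least $c\rho_n$.

For $N=2^i$, place at least $cNv_N^{-d}$ disjoint cubes of side $5Lv_N$ in $W_N\setminus W_{N/2}$. For each cube, consider the event that it contains exactly $k$ points of $\Pi$, that they are at distance at least $Lv_N$ from its boundary, and that their shape lies in $\bigcup_{n\in\cD_i}\mathcal O_n$. This event has probability at least $cv_N^d\sum_{n\in\cD_i}\mu(\mathcal O_n)$. The events for all cubes and all $i$ are independent, and their probabilities have infinite sum. So, almost surely, $T_n'>Rb_n$ infinitely often, in the notation of Lemma \ref{lem:trunc}.

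That lemma gives $\E T_n'=o(b_n)$. Moreover $\ol{S_n}/b_n$ is almost surely bounded, because Theorem \ref{thm:power} was proved for \eqref{eq:Sn} under the sole moment assumption $\hat h\in L^3(\mu)$. Since $R$ is arbitrary, $\limsup_n\ol{T_n}/b_n=\infty$.
\end{proof}

\appendix

\section{Concentration inequalities}\label{app:tools}

The first lemma is Bennett's inequality for sums with a finite range of dependence. Recall that $\varphi(x)=e^x-1-x$.

\begin{lemma}\label{lem:bennett}
Let $Q$ run over finitely many cubes of a grid of side $v$. Let $\zeta_Q$ be real random variables, each determined by the points of $\Pi$ within distance $L'v$ of $Q$. Suppose that $|\zeta_Q|\le M$ and $\sum_Q\E\zeta_Q^2\le\sigma^2$. Then $U=\sum_Q\zeta_Q$ satisfies $\Var U\le C\sigma^2$ and
\[
 \log\E e^{\lambda\ol U}\le\frac{\sigma^2}{M^2}\varphi(CM|\lambda|),\qquad
 \PP(|\ol U|>x)\le2\exp\Big(-\frac x{CM}\log\Big(1+\frac{xM}{C\sigma^2}\Big)\Big),
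\]
with $C$ depending only on $d$ and $L'$.
\end{lemma}

\begin{proof}
Split the cubes into $\chi=\chi(d,L')$ classes, within each of which the variables are independent. This gives the variance bound. By H\"older's inequality and Bennett's bound for a single variable,
\[
 \log\E e^{\lambda\ol U}\le\frac1\chi\sum_Q\log\E e^{\chi\lambda\ol{\zeta_Q}}\le\frac1\chi\sum_Q\frac{\E\zeta_Q^2}{4M^2}\varphi(2\chi M|\lambda|).
\]
The tail bound follows by optimizing in $\lambda$ and using $(1+t)\log(1+t)-t\ge\frac t2\log(1+t)$.
\end{proof}

The second lemma requires no convexity, so it applies to the distance from a point to a random finite set.

\begin{lemma}\label{lem:conc}
Let $\cT$ be finite. Let $\xi_z=(\xi_{z,t})_{t\in\cT}$ be finitely many independent families of centered vectors in $\R^p$, with $|\xi_{z,t}|\le u$ and $\sum_z\E|\xi_{z,t}|^2\le\sigma^2$ for all $t$. Put $M=\E\max_t|\sum_z\xi_{z,t}|$. If $\phi$ is $1$-Lipschitz and $X=\max_t\phi(\sum_z\xi_{z,t})$, then for all integers $q\ge2$,
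\[
 \|X-\E X\|_q\le C\big(\sqrt{q(\sigma^2+uM)}+qu\big),
\]
with $C$ depending only on $p$.
\end{lemma}

\begin{proof}
Let $X_z'$ be obtained from $X$ by replacing $\xi_z$ with an independent copy. Let $V^+=\sum_z\E'(X-X_z')_+^2$, where $\E'$ integrates over the copies. Since $|X-X_z'|\le2u$, Theorems 2 and 4 of \cite{BBLM}, which treat the upper and the lower tail respectively, give
\[
 \|X-\E X\|_q\le C\big(\sqrt{q\|V^+\|_{q/2}}+qu\big).
\]
Evaluating both maxima at an index that attains $X$, we get $V^+\le W+\sigma^2$, where $W=\max_t\sum_z|\xi_{z,t}|^2$.

Omitting one $z$ decreases $W$ by at most $u^2$, and these decrements sum to at most $W$. For such a function, \cite[Corollary 1]{BBLM} gives $\|W\|_q\le\E W+qu^2$. Finally, symmetrization and the contraction principle \cite[Theorem 4.12]{LT}, applied to $x\mapsto x^2$ on $[-u,u]$ in each coordinate, give $\E W\le C(\sigma^2+uM)$.
\end{proof}

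\section{Proof of Corollary \ref{cor:betti}}\label{app:betti}

Join two points when their distance is at most $t$. In both cases $\Phi$ is additive over the components of this graph. It vanishes on sets with fewer than $k$ points, and $0\le\Phi(\cX)\le|\cX|^k$.

The probability that $\cX_n/r_n$ has a component with more than $k_0$ points is at most $Cnv_n^{dk_0}$. For power radii we can fix $k_0\ge k$ so that this is $O(n^{-2k-2})$. Almost surely such components are eventually absent. By the Cauchy--Schwarz inequality, they contribute $o(1)$ to the mean of $\Phi(\cX_n/r_n)$. We may therefore discard them.

If $Z$ is contained in a component $\mathcal C$ of $\cX$ with $|\mathcal C|\le k_0$, put $g(Z,\cX)=\Phi(\mathcal C)/\binom{|\mathcal C|}k$. Otherwise put $g(Z,\cX)=0$. The sum of $g$ over $Z$ is the sum of $\Phi$ over the retained components. The function $g$ is bounded, and satisfies (S1) and (S2) with $L=(k_0+1)t$. It satisfies (S3) because a unit cube meets only boundedly many components. Its kernel is $h$. Theorem \ref{thm:power} was proved for all scores, so it remains to check that $a(h)=0$.

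In case (i), $h(Z)=1$ if all proper faces of the simplex $Z$ are present at parameter $s$ and the simplex itself is absent at parameter $t$. Otherwise $h(Z)=0$. In case (ii), $h$ is the indicator of a dilation invariant condition together with an upper bound on the circumradius. In both cases $h$ is the indicator of a bounded set that meets each ray from the origin in an interval. Hence $\sigma_h(s)^2=O(s)$, and Proposition \ref{prop:modulus} gives $a(h)=0$. \qed

\end{document}
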